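\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\se}{\widehat{\mathrm{se}}}
\newcommand{\tS}{\widehat{\tau}_{\mathrm{S}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}

\title{Randomization Inference for Arbitrary Linear Dynamics\\ When N Equals One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
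In an N-of-1 experiment, a treatment given today may affect every later measurement. Liang and Recht modeled this interference by a linear time-invariant system. They obtained normal confidence intervals for effects involving $K\asymp\log T$ lags in an experiment of length $T$, assuming an exponentially decaying impulse response and a small disturbance. We remove every condition on the impulse response and the disturbance, and we find the exact range of lags. For $K=o(T)$, we construct an interval that is valid uniformly over all linear time-invariant systems, stable or not, and all disturbance sequences. Its expected length is at most $1+o(1)$ times that of the Wald interval based on the true variance of the unbiased moment estimator. A lower bound shows that this is possible at every confidence level only if $K=o(T)$. We also give a Berry--Esseen bound for the original estimator, and a necessary and sufficient condition for its asymptotic normality in the circular model.
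\end{abstract}

\section{Introduction}

Randomization lets an experimenter justify error bars by the assignment mechanism instead of by beliefs about the subject. This advantage is hard to keep when one subject is treated repeatedly. Treatments carry over from one period to the next, and the usual theory asks that the carryover fade at a prescribed speed. That is again a belief about the subject.

Liang and Recht \cite{LR} studied this problem in the linear time-invariant model
\begin{equation}\label{eq:model}
\by_t=\sum_{s=0}^{t}g_{t-s}\,\bx_s+e_t,\qquad t\in[T]:=\{0,\dots,T-1\}.
\end{equation}
The treatments $\bx_t\in\{0,1\}$ are independent fair coin flips. The impulse response $g$ and the disturbance $e$ are fixed and unknown. The target is $\tau=\langle q,g\rangle$, for a known vector $q$ supported on the first $K$ lags.

The error of their estimator is the sum of a quadratic and a linear form in the coin flips. Their main theorem shows, in a circular version of \eqref{eq:model}, that the quadratic form is asymptotically normal under a decay condition on $g$ and $q$. The linear form is treated separately, assuming $2\|e\|_\infty\|q\|_1<|\langle\mathbf 1,g\rangle\langle\mathbf 1,q\rangle|$. Their confidence intervals further require exponential decay of $g$ and $K=\Theta(\log T)$.

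Which of these conditions does inference need? We show that it needs none on $g$ or $e$.
\begin{enumerate}
\item Theorem~\ref{thm:mom} proves normality of the whole estimator of \cite{LR}, with a rate, in both the linear and the circular model. In the circular model its condition is also necessary.
\item Theorem~\ref{thm:main}, our main result, concerns a reweighted estimator. For $K=o(T)$, its normal confidence intervals are asymptotically valid \emph{uniformly over all $g,e\in\R^T$}. To first order, the reweighting costs nothing in length.
\item Theorem~\ref{thm:minimax} shows that no procedure can improve the constant in the length or the range $K=o(T)$.
\end{enumerate}

\subsection{Foundational Related Work}

We first credit the ideas used in the proofs. Results on the same inference problem are compared with ours in Section~\ref{sec:comparison}.

\paragraph{Variance stabilization} A martingale with random quadratic variation need not be close to normal. Lai and Siegmund \cite{LS} restore normality in autoregression by sampling until the observed information reaches a fixed level. Luedtke and van der Laan \cite{LvdL} and Hadad et al.\ \cite{Hadad} use predictable weights, built from a variance estimate or from known assignment probabilities. We use predictable weights too. In \eqref{eq:model}, however, the conditional variances are arbitrary and cannot be forecast.

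\paragraph{Feedback and online learning} We therefore choose weights by feedback, as in automatic gain control. The same update is a gradient step on a convex loss, and we bound the length of our interval by the potential argument for online gradient descent \cite{Zink}. The update runs on tapered batches, a device familiar from time series analysis \cite{PP}. To start it, we use the fact that the convex hull of several batch estimates covers the target, as in \cite{HulC}.

\paragraph{Rademacher chaos} The normality proof in \cite{LR} rests on de Jong's theorem \cite{deJong}. Our bound for the unweighted estimator applies the Stein argument of Shao and Zhang \cite{SZ}, adapted to Rademacher functionals in \cite{ERTZ}. We include that proof for completeness and claim no novelty for its method.

\section{Treatment Effects with Unrestricted Carryover: Estimands and Estimators}

Throughout, $c$ and $C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. Let $\Phi$ be the standard normal distribution function. We write $\cZ_\alpha=\Phi^{-1}(1-\alpha/2)$ and $\dK(F)=\sup_t|\P(F\le t)-\Phi(t)|$.

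\subsection{Convolutions and Estimands}

Let $\cT_g$ be the lower triangular Toeplitz matrix with first column $g$. With $\bz=2\bx-\mathbf 1$, the linear model \eqref{eq:model} reads
\[
2\by=\cT_g\bz+h,\qquad h:=\cT_g\mathbf 1+2e.
\]
The \emph{circular model} replaces each Toeplitz matrix by the circulant with the same first column. We use it only in Section~\ref{sec:mom}.

Fix a nonzero $q\in\R^T$ and let $K-1$ be its last nonzero index. The estimand is $\tau=\langle q,g\rangle$. Examples are the effect at a single lag and the cumulative effect $g_0+\dots+g_{K-1}$.

\subsection{Estimation from Random Design}

Filter the outcomes to get $\bv=2\cT_q^\top\by=H\bz+L$, where $H=\cT_q^\top\cT_g$ and $L=\cT_q^\top h$. The method-of-moments estimator of \cite{LR} is $\widehat\tau=\frac1T\langle\bz,\bv\rangle$. Let $A$ be $H+H^\top$ with its diagonal set to zero. Then
\begin{equation}\label{eq:chaos}
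T(\widehat\tau-\E\widehat\tau)=\sum_{i<j}A_{ij}\bz_i\bz_j+\sum_iL_i\bz_i,\qquad
\sigma^2:=T^2\var(\widehat\tau)=\tfrac12\|A\|_F^2+\|L\|_2^2 .
\end{equation}

In the circular model $\E\widehat\tau=\tau$. In the linear model $\E\widehat\tau=\sum_k\frac{T-k}{T}q_kg_k$, because the last $K-1$ treatments are not followed for $K$ periods. Dropping those terms removes the bias. Put
\[
n=T-K+1,\qquad \widetilde\tau=\frac1n\sum_{i\in[n]}\bz_i\bv_i,\qquad \gamma_d=\sum_{k}q_kg_{d+k},
\]
where $g_t=0$ for $t\notin[T]$. Then
\begin{equation}\label{eq:v}
\bv_i=L_i+\sum_{j\in[T]}\gamma_{i-j}\bz_j\quad(i\in[n]),\qquad \gamma_0=\tau,\qquad \gamma_d=0\quad(d\le-K),
\end{equation}
and so $\E\widetilde\tau=\tau$. Our benchmark is the \emph{oracle length} $2\cZ_\alpha\sd(\widetilde\tau)$, the length of the Wald interval with known variance.

Dropping the last terms shrinks the linear part of \eqref{eq:chaos}. It also deletes $K-1$ rows of $H$, each of norm at most $\|q\|_2\|g\|_1$. Hence
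\[
n\sd(\widetilde\tau)\le\sigma+\sqrt{2K}\,\|q\|_2\|g\|_1 .
\]
The last term is $O(\log T)$ in the setting of \cite{LR}. There, with $\sigma^2/T$ bounded away from zero, the oracle length is asymptotically no larger than the length of their interval.

\subsection{Two Examples}\label{sec:examples}

The oracle Wald interval is not itself always valid. Take $q=(1,0,\dots,0)$, so that $\widetilde\tau=\widehat\tau$.

If $g_t=(-1)^t$ and $e=0$, the quadratic part of \eqref{eq:chaos} is $\frac12\{(\sum_i(-1)^i\bz_i)^2-T\}$. It dominates the linear part, and the standardized error converges to $(\chi^2_1-1)/\sqrt2$.

If $g=0$ and $e=(1,1,1,1,0,\dots,0)$, the standardized error is $(\bz_0+\dots+\bz_3)/2$. The nominal $95\%$ interval then covers with probability $7/8$, however large $T$ is.

Thus a better variance estimate cannot remove the conditions on $g$ and $e$. We also move the center of the interval.

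\subsection{The Stabilized Estimator}\label{sec:stabilized}

Choose an integer $B\ge2$ such that
\begin{equation}\label{eq:eps}
\varepsilon:=B\sqrt{K/T}\le1/16 .
\end{equation}

\paragraph{Batches} Let $\ell=\lfloor T/B\rfloor$ and $r=\lceil\sqrt{KT}\,\rceil$. For $b=1,\dots,B$, let $J_b=\{(b-1)\ell,\dots,b\ell-1\}$ and define the taper
\[
\omega_{(b-1)\ell+i}=\min\{1,\ i/r,\ (\ell-K-i)_+/r\},\qquad 0\le i<\ell .
\]
Set $\omega_i=0$ at all other integers. The sum $\Omega=\sum_{i\in J_1}\omega_i$ is at least $T/B-3r$, so $B\Omega\ge(1-6\varepsilon)T$. The batch estimates, their sample variance and their running range are
\[
X_b=\frac1\Omega\sum_{i\in J_b}\omega_i\bz_i\bv_i,\qquad
\widehat s^{\,2}=\frac1{B-1}\sum_{b=1}^B(X_b-\overline X)^2,\qquad
D_b=\max_{a\le b}X_a-\min_{a\le b}X_a .
\]

\paragraph{Gain control} Put
\[
m=\lceil\sqrt B\,\rceil,\qquad M=B^{3/10},\qquad\eta=B^{-3/4},\qquad\psi(x)=\max\{-M,\min\{x,M\}\}.
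\]
If $D_m=0$, set $\mu_B=X_1$ and $W_B=\infty$. Otherwise start from $\mu_m=X_1$, $W_m=1/D_m$ and $w_{m+1}=\eta/D_m$. For $b=m+1,\dots,B$, compute
\begin{equation}\label{eq:recursion}
\begin{aligned}
u_b&=\psi\big(w_b(X_b-\mu_{b-1})\big),&\qquad W_b&=W_{b-1}+w_b,\\
\mu_b&=\mu_{b-1}+u_b/W_b,& w_{b+1}&=w_b\exp\{\eta(1-u_b^2)\}.
\end{aligned}
\end{equation}
Thus $\mu_b$ is a weighted running mean with clipped residuals. The gain $w_b$ falls after a large residual and rises after a small one. The estimator and its standard error are
\begin{equation}\label{eq:se}
\tS=\mu_B,\qquad
\se=\min\Big\{\frac{\widehat s}{\sqrt B},\ \max\Big\{\frac{\sqrt B}{W_B},\ \frac{\widehat s}{B}\Big\}\Big\}.
\end{equation}
No bound on $g$ or $e$ enters the construction. We say that \emph{the floor binds} if $\sqrt B/W_B\le\widehat s/B$. In that case $\se$ is smaller than the usual batch standard error $\widehat s/\sqrt B$ by a factor $\sqrt B$.

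\subsection{Connection to Existing Approaches}\label{sec:comparison}

\paragraph{Time series experiments} After \cite{LR}, the closest work is that of Lin and Ding \cite{LD}, who prove asymptotic normality of regression estimators for bounded potential outcomes. They take $K$ fixed under polynomially decaying carryover, and $K^4/T\to0$ under carryover of limited range. Dempsey and Huch \cite{DH} prove limit theorems with diverging lags for the framework of \cite{BS}, under a Lindeberg condition and convergence of the conditional variance. Both papers allow nonlinear outcomes, which we do not. Within \eqref{eq:model}, we need no boundedness, decay, Lindeberg or variance condition. Guo and Liang \cite{GL} study the choice of design for an impulse response of fixed order.

\paragraph{System identification} Sign-based methods give finite-sample confidence regions under very weak conditions on the noise \cite{CCW,Gran}. They concern the parameter vector of a model of given order. Here $g$ has as many unknown entries as there are observations.

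\paragraph{Local projections} Montiel Olea and Plagborg-M{\o}ller \cite{MOPM} obtain inference on impulse responses at horizons $o(T)$, uniformly over a class of finite-order autoregressions that includes unit roots. Their disturbances are stochastic and stationary. Ours are arbitrary, and our system may be explosive and of any order.

\section{Asymptotic Normality}

\subsection{The Method-of-Moments Estimator}\label{sec:mom}

We first determine how far the unweighted estimator can go. When $\sigma>0$, put
\[
F=\frac{T(\widehat\tau-\E\widehat\tau)}{\sigma},\qquad \Delta=\frac{\|A\|_\op+\|L\|_\infty}{\sigma}.
\]

\begin{theorem}[Unweighted Estimator]\label{thm:mom}
In both the linear and the circular model, $\dK(F)\le C\Delta$. In the circular model, along any sequence of problems with $T\to\infty$, we have $F\Rightarrow\cN(0,1)$ if and only if $\Delta\to0$.
\end{theorem}

The proof is in Appendix~\ref{app:mom}. To compare with \cite{LR}, let $\circledast$ denote circular convolution and put $f=|g|\circledast|q|$. Their Assumption~1 is that
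\[
\|f\circledast f\|_2^2\lesssim T^{1-\kappa}\big(\|A\|_F^2/(2T)\big)^2\qquad\text{for some }\kappa>0.
\]
By Cauchy--Schwarz, the left side is at least $(\|g\|_1\|q\|_1)^4/T$. Since $\|A\|_\op\le4\|g\|_1\|q\|_1$, their assumption implies $\|A\|_\op/\sigma\lesssim T^{-\kappa/4}$. Their main theorem is therefore contained in the case $L=0$.

The same norm bound gives $\Delta=O(\sqrt{K/T})$ whenever $\|g\|_1+\|e\|_\infty=O(1)$ and $\sigma^2\gtrsim T\|q\|_2^2$. The resulting range $K=o(T)$ is exact. In the circular model, take the cumulative effect with $2\le K\le T/2$, $g=(1,0,\dots,0)$ and $e=-\mathbf 1/2$. Then $L=0$, $\|A\|_\op=2(K-1)$ and $\sigma^2=T(K-1)$, so $\Delta=2\sqrt{(K-1)/T}$.

\subsection{The Stabilized Estimator}

From now on we work in the linear model. After stabilization, no condition on $\Delta$ is needed.

\begin{theorem}[Stabilized Estimator]\label{thm:main}
Assume \eqref{eq:eps}. For all $g,e\in\R^T$, with the convention $0/0=0$,
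\begin{align}
\P\big(|\tS-\tau|>t\,\se\big)&\le2\Phi(-t)+CB^{-1/11}\qquad\text{for all }t\ge0,\label{eq:cover}\\
\dK\big((\tS-\tau)/\se\big)&\le CB^{-1/11}+\P(\text{the floor binds}),\label{eq:clt}\\
\E\big[\se^{\,2}\big]&\le(1+C\varepsilon)\var(\widetilde\tau).\label{eq:length}
\end{align}
\end{theorem}

Consequently, if $B\to\infty$ and $B=o(\sqrt{T/K})$, the interval $\tS\pm\cZ_\alpha\se$ is uniformly asymptotically valid. Its expected length is at most $1+o(1)$ times the oracle length. It can be asymptotically conservative only through the event that the floor binds. Some such exception is needed in \eqref{eq:clt}, since the outcomes may vanish identically.

The proof uses four lemmas, whose proofs are in the appendix. Let $\cF_b$ be generated by the treatments in $J_1\cup\dots\cup J_b$. Put $\xi_b=X_b-\tau$ and $s^2=\frac1B\sum_{b=1}^B\xi_b^2$. The first lemma contains everything we use about the model.

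\begin{lemma}[Batches]\label{lem:batch}
We have $\xi_b=Q_b+\Lambda_b$, where both terms are $\cF_b$-measurable and
\begin{enumerate}
\item[(i)] $Q_b$ is a fixed quadratic form with zero diagonal, the same for all $b$, evaluated at $(\bz_i)_{i\in J_b}$;
\item[(ii)] given $\cF_{b-1}$, the pairs $(Q_b,\Lambda_b)$ and $(Q_b,-\Lambda_b)$ have the same law.
\end{enumerate}
Moreover, $\E[\widehat s^{\,2}/B]\le(1+C\varepsilon)\var(\widetilde\tau)$.
\end{lemma}

Since \eqref{eq:cover} and \eqref{eq:clt} are trivial for bounded $B$, the other three lemmas assume that $B$ exceeds a large absolute constant. Let $\nu^2=\E Q_1^2$. When $D_m>0$, define $S_b=W_b(\mu_b-\tau)$ and $\delta_b=w_b(\mu_{b-1}-\tau)$. The recursion gives
\begin{equation}\label{eq:S}
S_b-S_{b-1}=u_b+\delta_b,\qquad u_b=\psi(w_b\xi_b-\delta_b).
\end{equation}
Call an index $b\in\{m+1,\dots,B+1\}$ \emph{regular} if $D_m>0$, if $\tau$ lies in the convex hull of $X_1,\dots,X_m$, and if
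\begin{equation}\label{eq:regular}
W_aD_a\le B^3,\qquad|S_a|\le B^{11/20},\qquad\nu w_{a+1}\le400\qquad\text{for all }m\le a<b .
\end{equation}
The regular indices form an initial segment, and the event that $b$ is regular belongs to $\cF_{b-1}$. The first two requirements imply $|S_m|\le1$.

The next lemma is deterministic. It says that the feedback fixes the quadratic variation and also accumulates enough weight.

\begin{lemma}[Gain Control]\label{lem:gain}
If $b\le B$ is regular, then $|\delta_b|\le2B^{-1/5}$ and $\big|\sum_{a=m+1}^b(u_a^2-1)\big|\lesssim B^{4/5}$. If $B+1$ is regular, then $sW_B\ge B-CB^{17/20}$.
\end{lemma}

Clipping introduces a bias, which the symmetry in Lemma~\ref{lem:batch} keeps small.

\begin{lemma}[Martingale Approximation]\label{lem:mart}
On an extension of the probability space, there is a random variable $Z$ with $\dK(Z)\lesssim B^{-1/11}$ such that, with probability at least $1-CB^{-1/10}$,
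\begin{enumerate}
\item[(i)] $|S_b|\le B^{11/20}$ for every regular $b\le B$;
\item[(ii)] if $B$ is regular, then $|S_B/\sqrt B-Z|\lesssim B^{-1/11}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Scale Estimates]\label{lem:scale}
With probability at least $1-CB^{-1/2}$,
\begin{enumerate}
\item[(i)] $\tau$ lies in the convex hull of $X_1,\dots,X_m$;
\item[(ii)] if $D_m>0$, then $\nu w_b\le400$ for all $m<b\le B+1$;
\item[(iii)] if $D_m>0$ and $D_B\le B^3D_m$, then $s\le(1+CB^{-1/2})\,\widehat s$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\se\le\widehat s/\sqrt B$, Lemma~\ref{lem:batch} gives \eqref{eq:length}.

For the other claims, write $R=(\tS-\tau)/\se$ and work on the events of Lemmas~\ref{lem:mart} and~\ref{lem:scale}. If $D_m>0$, then $m+1$ is regular. Regularity can then end only through a failure of the first inequality in \eqref{eq:regular}. There are thus three cases.

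\emph{Case 1: $D_m=0$.} Then $\tS=X_1=\tau$, so $R=0$, and the floor binds.

\emph{Case 2: $W_bD_b>B^3$ for some regular $b\le B$.} Every later step moves $\mu$ by at most $M/W_b$. Also $D_B\le\sqrt{2B}\,\widehat s$. Hence
\[
|\tS-\tau|\le\frac{|S_b|+BM}{W_b}\le\frac{2B^{13/10}D_B}{B^3}\le3B^{-1/5}\,\frac{\widehat s}{B}.
\]
As $\se\ge\widehat s/B$, we get $|R|\le3B^{-1/5}$. The floor binds, because $\sqrt B/W_B\le\sqrt2\,\widehat s/B^2$.

\emph{Case 3: $B+1$ is regular.} Then $D_B\le B^3/W_B\le B^3D_m$. Lemmas~\ref{lem:gain} and~\ref{lem:scale} give
\[
\sqrt B/W_B\le(1+CB^{-3/20})\,\widehat s/\sqrt B .
\]
Write $R=\chi S_B/\sqrt B$, where $\chi=\sqrt B/(W_B\,\se)$. By \eqref{eq:se}, we have $0<\chi\le1+CB^{-3/20}$, and $\chi\ge1$ unless the floor binds.

In all three cases, $|R|\le(1+CB^{-1/11})|Z|+CB^{-1/11}$. If the floor does not bind, we are in Case 3 and $|R-Z|\le CB^{-1/11}(1+|Z|)$. Now \eqref{eq:cover} and \eqref{eq:clt} follow from $\dK(Z)\lesssim B^{-1/11}$ and the boundedness of $(1+|t|)\Phi'(t)$.
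\end{proof}

\section{Inference: Confidence Intervals}

We now compare the stabilized interval with every other procedure. Let $\rho(\alpha;q,T)$ be the infimum of those $\rho$ for which some interval $I=I(\bx,\by)$ satisfies
\begin{equation}\label{eq:honest}
\P(\tau\in I)\ge1-\alpha\quad\text{and}\quad\E|I|\le\rho\,\sd(\widetilde\tau)\qquad\text{for all }g,e\in\R^T .
\end{equation}
Coverage is required here at the given $T$, with no error term. The oracle length corresponds to $\rho=2\cZ_\alpha$.

\begin{theorem}[Optimal Length and Range]\label{thm:minimax}
For every nonzero $q\in\R^T$ and every $\alpha\in(0,1)$:
\begin{enumerate}
\item[(a)] $\rho(\alpha;q,T)\le2\cZ_\alpha+C_\alpha(K/T)^{1/24}$ if $K/T\le c_\alpha$, where $c_\alpha,C_\alpha>0$ depend only on $\alpha$;
\item[(b)] $\rho(\alpha;q,T)\ge2\cZ_\alpha$;
\item[(c)] $\rho(\alpha;q,T)\ge c\sqrt{K/T}\,\log(1/\alpha)$ if $\alpha\le1/16$.
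\end{enumerate}
Hence, along any sequence of estimands, $\rho(\alpha;q,T)\to2\cZ_\alpha$ for every $\alpha$ if and only if $K/T\to0$.
\end{theorem}

\begin{proof}
(a) Take $B=\lfloor(T/K)^{11/24}\rfloor$ and $\alpha'=\alpha-CB^{-1/11}$, with $C$ from \eqref{eq:cover}. If $K/T$ is small enough, \eqref{eq:eps} holds and $\alpha'\ge\alpha/2$. The interval $\tS\pm\cZ_{\alpha'}\se$ has coverage at least $1-\alpha$. By \eqref{eq:length}, its expected length is at most $2\cZ_{\alpha'}(1+C\varepsilon)^{1/2}\sd(\widetilde\tau)$. Both $\varepsilon$ and $\alpha-\alpha'$ are $O((K/T)^{1/24})$.

\smallskip
For the lower bounds, restrict $\bv$ and $L$ to their first $n$ coordinates. Write $\by^-$ and $h^-$ for the first $K-1$ coordinates of $\by$ and $h$. Since $q_{K-1}\ne0$, the maps
\[
g\mapsto(\gamma_d)_{-K<d<n},\qquad h\mapsto(h^-,L),\qquad\by\mapsto(\by^-,\bv)
\]
are triangular linear bijections of $\R^T$. So we may choose $\gamma$, $h^-$ and $L$ freely, and regard $(\bz,\by^-,\bv)$ as the data. We may also draw these parameters at random, independently of $\bz$, and average \eqref{eq:honest}.

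\smallskip
(b) Take $\gamma_0=\tau\sim\cN(0,\lambda^2)$ and $\gamma_d=0$ for $d\ne0$. Take $h^-=0$ and, independently, $L\sim\cN(0,I_n)$. Then $\by^-=0$. Given $\tau$, the variables $\bz_i\bv_i$ are i.i.d.\ $\cN(\tau,1)$ and independent of $\bz$. The posterior density $\pi$ of $\tau$ is therefore normal, with variance $\varsigma^2=(n+\lambda^{-2})^{-1}$.

Put $\kappa=\Phi'(\cZ_\alpha)/\varsigma$. Every set $I$ satisfies
\[
\int_I(\pi-\kappa)\le\int(\pi-\kappa)_+=1-\alpha-2\cZ_\alpha\varsigma\kappa .
\]
Taking expectations and using coverage gives $\E|I|\ge2\cZ_\alpha\varsigma$. On the other hand, $\sd(\widetilde\tau)=\|L\|_2/n$ has prior mean at most $n^{-1/2}$. Letting $\lambda\to\infty$ proves (b).

\smallskip
(c) The idea is to hide a smooth impulse response behind a smooth disturbance of unknown size. Let $k=\min\{K,n\}$ and $\varphi_d=(1-|d|/k)_+$. Let $\Gamma$ be the $n\times T$ matrix with entries $\varphi_{i-j}$. Its first $n$ columns form a positive definite Toeplitz matrix, whose symbol is the Fej\'er kernel. Thus $\Gamma\Gamma^\top=U\operatorname{diag}(s_j^2)U^\top$, with $U$ orthogonal and all $s_j>0$.

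The nonzero columns of $\Gamma$ form a submatrix of the circulant of size $4n$ generated by $\varphi$. That circulant has eigenvalues
\[
\frac{\sin^2(\pi kj/4n)}{k\sin^2(\pi j/4n)}\le\min\Big\{k,\frac{4n^2}{kj^2}\Big\},\qquad-2n<j\le2n,
\]
with value $k$ at $j=0$. Singular values do not increase on passing to a submatrix. Splitting the sum at $|j|=n/k$ gives
\[
\Xi:=\sum_js_j^{2/3}\lesssim nk^{-1/3}.
\]
Define $\Sigma=(n/\Xi)\,U\operatorname{diag}(s_j^{2/3})U^\top$, so that $\tr\Sigma=n$.

For $a\in\R$, let $P_a$ be the law of the data when $\gamma=a\varphi$ and, independently,
\[
L\sim\cN(0,\Sigma_a)\ \text{ with }\ \Sigma_a=\Sigma+a^2\Gamma\Gamma^\top,\qquad h^-\sim\cN(0,\lambda^2I_{K-1}).
\]
Under $P_a$ we have $\tau=a$ and $\bv=a\Gamma\bz+L$. Given $\bz$, the vectors $\by^-$ and $\bv$ are independent Gaussians. As $\lambda\to\infty$, the contribution of $\by^-$ to $\mathrm{KL}(P_0\|P_a)$ tends to zero, uniformly for bounded $a$. Since $\E\bz\bz^\top=I_T$, the contribution of $\bv$ is
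\begin{align*}
\frac12\Big\{\tr(\Sigma_a^{-1}\Sigma)+a^2\tr(\Sigma_a^{-1}\Gamma\Gamma^\top)-n+\log\frac{\det\Sigma_a}{\det\Sigma}\Big\}
&=\frac12\sum_j\log\Big(1+\frac{a^2\,\Xi\, s_j^{4/3}}{n}\Big)\\
&\le\frac{|a|\,\Xi^{3/2}}{\sqrt n}\lesssim\frac{|a|\,n}{\sqrt k}.
\end{align*}
Here the first three terms cancel, and we used $\log(1+x^2)\le2|x|$.

Put $a_0=c\sqrt k\log(1/\alpha)/n$. For $c$ small and $\lambda$ large, $\mathrm{KL}(P_0\|P_a)<\frac14\log(1/\alpha)$ for all $|a|\le a_0$. Coverage gives $P_a(a\notin I)\le\alpha$. If $P_0(a\notin I)\ge1/2$, the data processing inequality would give
\[
\mathrm{KL}(P_0\|P_a)\ge\tfrac12\log(1/\alpha)-\log2\ge\tfrac14\log(1/\alpha).
\]
Hence $P_0(a\in I)>1/2$ for all $|a|\le a_0$. Integrating over $a$, as in \cite{Pratt}, gives $\E_0|I|\ge a_0$. Under $P_0$ we again have $\sd(\widetilde\tau)=\|L\|_2/n$, with prior mean at most $n^{-1/2}$. So $\rho\ge a_0\sqrt n$, and (c) follows from $k/n\ge K/T$.

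\smallskip
Finally, if $K/T\to0$, then (a) and (b) give the stated limit. Suppose instead that $K/T$ stays above a positive constant along a subsequence. Since $\cZ_\alpha\le\sqrt{2\log(2/\alpha)}$, part (c) gives $\rho\ge4\cZ_\alpha$ along that subsequence for every small enough $\alpha$.
\end{proof}

\section{Discussion and Future Work}

In the linear time-invariant model, stability of the system and regularity of the disturbance affect whether the unweighted estimator is normal. They do not affect whether one can report a valid interval of oracle length at every level. That depends only on whether $K/T\to0$, which the experimenter knows in advance.

Several questions remain open. We do not claim that the exponents $1/11$ and $1/24$ are optimal. We have not computed the absolute constants or run simulations, so our results make no claim about short trials. The converse in Theorem~\ref{thm:minimax} uses small $\alpha$, and we do not know $\rho$ when both $\alpha$ and $K/T$ are fixed. Finally, time invariance enters the coverage proof only through Lemma~\ref{lem:batch}. It would be useful to know which nonlinear or slowly varying systems admit a similar decomposition.

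\appendix
\section{Technical Proofs}

\subsection{Three Standard Inequalities}

If $P$ is a polynomial of degree at most two in independent signs, hypercontractivity \cite[Theorem 9.21]{OD} gives
\begin{equation}\label{eq:bonami}
\|P\|_{L^p}\le(p-1)\|P\|_{L^2},\qquad p\ge2 .
\end{equation}
Next, let $(Y_b)$ be a finite martingale difference sequence. Write $\langle Y\rangle$ for the sum of its conditional variances, and put $v=\E\langle Y\rangle$. Burkholder's inequality \cite[Theorem 2.11]{HH} implies
\begin{equation}\label{eq:burk}
\Big\|\sum_bY_b\Big\|_{L^5}\lesssim\|\langle Y\rangle\|_{L^5}^{1/2}+\big\|\max_b|Y_b|\big\|_{L^5}.
\end{equation}
Haeusler's theorem \cite{Haeusler}, in the form of \cite[Theorem 1.1]{Mourrat} with $p=5$, states that
\begin{equation}\label{eq:haeusler}
\dK\Big(v^{-1/2}\sum_bY_b\Big)\lesssim\Big(\E\big|\langle Y\rangle/v-1\big|^5+v^{-5}\sum_b\E|Y_b|^{10}\Big)^{1/11}.
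\end{equation}

\subsection{Proof of Lemma~\ref{lem:batch}}

The taper vanishes on the last $K$ positions of each batch. It is therefore supported in $[n]$, and by \eqref{eq:v}, $X_b$ involves no treatment after $J_b$. We can take
\[
Q_b=\frac1\Omega\sum_{i\ne j\in J_b}\omega_i\gamma_{i-j}\bz_i\bz_j,\qquad
\Lambda_b=\frac1\Omega\sum_{i\in J_b}\omega_i\bz_i\Big(L_i+\sum_{j<(b-1)\ell}\gamma_{i-j}\bz_j\Big).
\]
This gives (i). Reversing all signs in $J_b$ gives (ii).

In particular, the $\xi_b$ are martingale differences, so $\E[\widehat s^{\,2}/B]=\var(\overline X)$. For any weights $a_i$ supported in $[n]$, orthogonality of monomials gives
\[
\var\Big(\sum_ia_i\bz_i\bv_i\Big)=\sum_ia_i^2L_i^2+\sum_{d\ge1}\sum_{i=d}^{T-1}(a_i\gamma_d+a_{i-d}\gamma_{-d})^2 .
\]
We compare $a=\omega$, which yields $B\Omega\overline X$, with the indicator of $[n]$, which yields $n\widetilde\tau$. The linear terms are no larger for $\omega$. Neither are the terms with $d\ge K$, since $\gamma_{-d}=0$ there.

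Fix $1\le d<K$ and put $p=\gamma_d+\gamma_{-d}$. For the indicator, the inner sum equals
\begin{equation}\label{eq:indicator}
(n-d)p^2+d\gamma_{-d}^2 .
\end{equation}
For the taper, let $\Theta_d=\sum_{i\in\mathbb Z}(\omega_{i-d}-\omega_i)^2$. The taper has increments at most $1/r$ and total variation at most $2B$. Hence
\[
\Theta_d\le d^2\Theta_1\le2Bd^2/r\le2\varepsilon d\le d/2 .
\]
Since $\sum_i\omega_i(\omega_{i-d}-\omega_i)=-\Theta_d/2$, the inner sum is at most
\[
\sum_{i\in\mathbb Z}\big(\omega_ip+(\omega_{i-d}-\omega_i)\gamma_{-d}\big)^2
=p^2\sum_i\omega_i^2+\Theta_d(\gamma_{-d}^2-p\gamma_{-d})\le(T+d)p^2+d\gamma_{-d}^2 .
\]
This is at most $(T+K)/(T-2K)$ times \eqref{eq:indicator}. Since $K/T\le\varepsilon^2$ and $B\Omega\ge(1-6\varepsilon)T$, we conclude that
\[
\var(\overline X)\le\frac{T+K}{T-2K}\Big(\frac{n}{B\Omega}\Big)^2\var(\widetilde\tau)\le(1+C\varepsilon)\var(\widetilde\tau).
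\]

\subsection{Proof of Lemma~\ref{lem:gain}}

\emph{Bounds on the gain.} We claim that, whenever $D_m>0$,
\begin{equation}\label{eq:gain}
\eta/D_b\le w_{b+1}\le(e^\eta-1)W_b\le2\eta W_b,\qquad m\le b\le B .
\end{equation}
This holds for $b=m$, and we argue by induction. Each $\mu_b$ lies between $\mu_{b-1}$ and $X_b$, so $|X_b-\mu_{b-1}|\le D_b$.

If $u_b^2\le1$, then $w_{b+1}\ge w_b\ge\eta/D_b$. If $u_b^2>1$, then $w_b>1/D_b$, and so $w_{b+1}\ge e^{-\eta M^2}/D_b\ge\eta/D_b$. This is the lower bound. For the upper bound, $w_b\le(e^\eta-1)W_{b-1}$ is equivalent to $e^\eta w_b\le(e^\eta-1)W_b$, and $w_{b+1}\le e^\eta w_b$.

\smallskip
\emph{Quadratic variation.} Let $b\le B$ be regular. Then
\[
|\delta_b|=(w_b/W_{b-1})|S_{b-1}|\le2\eta B^{11/20}=2B^{-1/5}.
\]
Both $W_a$ and $D_a$ are nondecreasing in $a$. So \eqref{eq:regular} and \eqref{eq:gain} place $w_{m+1}$ and $w_b$ in $[\eta/D_{b-1},\,2\eta B^3/D_{b-1}]$. Telescoping the update of $w$ gives
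\[
\Big|\sum_{a=m+1}^{b}(u_a^2-1)\Big|\le\frac1\eta\Big|\log\frac{w_b}{w_{m+1}}\Big|+M^2\lesssim B^{3/4}\log B\lesssim B^{4/5}.
\]

\smallskip
\emph{Total weight.} Let $B+1$ be regular. All sums below run over $m<b\le B$. Since $\tau$ lies in the convex hull of the $X_b$, we have $D_B/\sqrt{2B}\le s\le D_B$. All the gains lie in $[\eta/D_B,\,2\eta B^3/D_B]$. Therefore $\theta_b:=\log(w_bs)$ satisfies $|\theta_b|\lesssim\log B$.

Put $\bar u_b=\psi(w_b\xi_b)$. By \eqref{eq:S}, $|u_b-\bar u_b|\le|\delta_b|$. Together with $\sum u_b^2=B+O(B^{4/5})$, this gives $\sum|u_b^2-\bar u_b^2|\lesssim B^{4/5}$. Since $2\theta\ge1-e^{-2\theta}$ and $\bar u_b^2\le w_b^2\xi_b^2$,
\[
2\sum\theta_b\bar u_b^2\ge\sum\bar u_b^2-\sum\xi_b^2/s^2\ge\sum\bar u_b^2-B\ge-CB^{4/5}.
\]
It follows that $\sum\theta_bu_b^2\ge-CB^{4/5}\log B$.

Now square the identity $\theta_{b+1}=\theta_b+\eta(1-u_b^2)$, sum over $b$, and discard $\theta_{B+1}^2\ge0$. This gives
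\[
\sum\theta_b\ge\sum\theta_bu_b^2-\frac{\theta_{m+1}^2}{2\eta}-\frac\eta2\sum(1-u_b^2)^2\ge-CB^{17/20},
\]
because $\eta\sum(1-u_b^2)^2\le\eta(B+M^2\sum u_b^2)\lesssim B^{17/20}$. Finally,
\[
sW_B\ge\sum e^{\theta_b}\ge\sum(1+\theta_b)\ge B-CB^{17/20}.
\]

\subsection{Proof of Lemma~\ref{lem:mart}}

For $m<b\le B$, let $\zeta_b=u_b+\delta_b$ if $b$ is regular. Otherwise let $\zeta_b$ be a fresh independent sign. Enlarge the filtration by these signs, and write $\E_{b-1}$ and $\P_{b-1}$ for conditioning on the past. Put
\[
\beta_b=\E_{b-1}\zeta_b,\qquad Y_b=\zeta_b-\beta_b,\qquad V=\sum_b\E_{b-1}\zeta_b^2,\qquad Z=B^{-1/2}\sum_bY_b .
\]
By Lemma~\ref{lem:gain}, every sample path satisfies $|\zeta_b|\le M+1$ and $\sum_b\zeta_b^2=B+O(B^{4/5})$.

\smallskip
\emph{Conditional variances.} The martingale differences $\zeta_b^2-\E_{b-1}\zeta_b^2$ are bounded by $4M^2$, and their conditional variances sum to at most $4M^2V$. By \eqref{eq:burk},
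\[
\|V-B\|_{L^5}\lesssim B^{4/5}+M\|V\|_{L^5}^{1/2}.
\]
This first implies $\|V\|_{L^5}\lesssim B$. Substituting back and using Markov's inequality,
\begin{equation}\label{eq:V}
\|V-B\|_{L^5}\lesssim B^{4/5},\qquad\P(V>2B)\lesssim B^{-1}.
\end{equation}

\smallskip
\emph{Clipping bias.} If $b$ is not regular, then $\beta_b=0$. Let $b$ be regular, and put $a=w_bQ_b-\delta_b$ and $\lambda=w_b\Lambda_b$. Then $u_b=\psi(a+\lambda)$ and $\E_{b-1}a=-\delta_b$. By Lemma~\ref{lem:batch}(ii),
\[
\beta_b=\E_{b-1}\Big[\frac{\psi(a+\lambda)+\psi(a-\lambda)}2-a\Big].
\]
The fraction lies between $0$ and $a$, because $\psi$ is odd, nondecreasing and $1$-Lipschitz. It equals $a$ outside the event $G=\{\max(|a+\lambda|,|a-\lambda|)>M\}$. Thus $|\beta_b|\le\E_{b-1}[|a|\mathbf 1_G]$. By symmetry again,
\[
\P_{b-1}(G)\le2\E_{b-1}[u_b^2]/M^2 .
\]

Take $p=\log B$. Since $\nu w_b\le400$, inequality \eqref{eq:bonami} bounds the conditional $L^p$ norm of $a$ by $Cp$. Also $x^{1-1/p}\lesssim x+1/B$ on $[0,1]$. H\"older's inequality now gives
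\[
|\beta_b|\lesssim(\log B)\,(\E_{b-1}\zeta_b^2+1)/M^2 .
\]
Summing, and using $|\beta_b|\le M+1$ for the second bound,
\begin{equation}\label{eq:bias}
\sum_b|\beta_b|\lesssim(V+B)B^{-3/5}\log B,\qquad\sum_b\beta_b^2\lesssim(V+B)B^{-3/10}\log B .
\end{equation}

\smallskip
\emph{Normal approximation.} We have $\langle Y\rangle=V-\sum_b\beta_b^2$. By \eqref{eq:V} and \eqref{eq:bias}, $\|\langle Y\rangle-B\|_{L^5}\lesssim B^{4/5}$. In particular, $v=\E\langle Y\rangle=B+O(B^{4/5})$. The first term inside the bracket of \eqref{eq:haeusler} is therefore $O(B^{-1})$. The second is $O(M^8/v^4)=O(B^{-8/5})$. Replacing $v$ by $B$ in the normalization costs $O(B^{-1/5})$. Hence $\dK(Z)\lesssim B^{-1/11}$.

By Doob's inequality and \eqref{eq:V}, with probability at least $1-CB^{-1/10}$ all partial sums of the $Y_b$ have modulus at most $\frac12B^{11/20}$, and $V\le2B$. On this event, $\sum_b|\beta_b|\lesssim B^{2/5}\log B$. For regular $b$, \eqref{eq:S} gives
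\[
S_b=S_m+\sum_{a=m+1}^b(Y_a+\beta_a),\qquad|S_m|\le1 .
\]
Both (i) and (ii) follow.

\subsection{Proof of Lemma~\ref{lem:scale}}

By \eqref{eq:bonami}, $\E(Q_b-t)^4\le81\{\E(Q_b-t)^2\}^2$ for every real $t$. The Paley--Zygmund inequality gives $\P(|Q_b-t|\ge\nu/2)\ge1/144$. H\"older's inequality gives $\E|Q_b|\ge\nu/9$, so the positive and negative parts of $Q_b$ each have mean at least $\nu/18$. By Cauchy--Schwarz, $\P(\pm Q_b\ge0)\ge1/324$. This last bound is trivial if $\nu=0$.

By Lemma~\ref{lem:batch}(ii), adding $\Lambda_b$ reduces these probabilities by at most a factor of two. So, for every $\cF_{b-1}$-measurable $t$,
\begin{equation}\label{eq:smallball}
\P(|X_b-t|\ge\nu/2\mid\cF_{b-1})\ge\tfrac1{288},\qquad\P(\pm\xi_b\ge0\mid\cF_{b-1})\ge\tfrac1{648}.
\end{equation}

\emph{Part (i).} By \eqref{eq:smallball}, with probability at least $1-Ce^{-cm}$, both (i) and $D_m\ge\nu/2$ hold. For the latter, take $t=X_1$. We use these two properties below.

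\smallskip
\emph{Part (ii).} Call a step $j>m$ \emph{large} if $|X_j-\mu_{j-1}|\ge\nu/2$. Apply Azuma's inequality, \eqref{eq:smallball} and a union bound. Except with probability $B^2e^{-c/\eta}$, every run of at least $1/\eta$ consecutive steps contains a fraction at least $1/576$ of large steps.

Suppose that this holds and that $\nu w_{b+1}>400$. Since $\nu w_{m+1}\le2\eta$, there is a last $a\le b$ with $\nu w_a\le48$. Then $\nu w_{a+1}\le48e^\eta$, so
\[
\eta\sum_{j=a+1}^b(1-u_j^2)=\log(w_{b+1}/w_{a+1})>1 .
\]
This run has more than $1/\eta$ steps, and $\nu w_j>48$ throughout it. As $M\ge24$, each of its large steps has $u_j^2\ge576$. The sum is therefore nonpositive, a contradiction.

\smallskip
\emph{Part (iii).} By \eqref{eq:smallball} and Azuma's inequality, at least $B/576$ indices have $|\xi_b|\ge\nu/2$, except with probability $e^{-cB}$. Then $\nu\le48s$. The $Q_b$ are i.i.d.\ with $\E Q_b^4\le81\nu^4$. So Chebyshev's inequality gives
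\[
\Big|\sum_bQ_b\Big|\le B^{3/4}\nu,\qquad\sum_bQ_b^2\le2B\nu^2,
\]
except with probability $CB^{-1/2}$. On these events $\sum_b\Lambda_b^2\lesssim Bs^2$. By Cauchy--Schwarz, $|\sum_{b\le m}\Lambda_b|\lesssim B^{3/4}s$.

For the later terms we use the exponential supermartingale of \cite{dlP}. Let $\lambda$ be $\cF_m$-measurable. Conditional symmetry and $\cosh x\le e^{x^2/2}$ give
\[
\E\exp\Big\{\sum_{b>m}\big(\lambda\Lambda_b-\lambda^2\Lambda_b^2/2\big)\Big\}\le1 .
\]
On $\{D_m>0\}$, apply Markov's inequality with $\lambda=\pm2^{-k}/D_m$, for each integer $-1\le k\le4\log_2B$. Except with probability $C(\log B)/B$, all these values satisfy
\[
\lambda\sum_{b>m}\Lambda_b\le\frac{\lambda^2}2\sum_{b>m}\Lambda_b^2+\log B .
\]
If (i) holds and $D_B\le B^3D_m$, then $D_m/\sqrt2\le\sqrt B\,s\le B^{7/2}D_m$. So one value of $k$ has $1\le|\lambda|\sqrt B\,s<2$. Using both signs for that $k$ gives $|\sum_{b>m}\Lambda_b|\lesssim\sqrt B\,s\log B$.

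Altogether $|\overline X-\tau|\lesssim B^{-1/4}s$. Since $s^2\le\widehat s^{\,2}+(\overline X-\tau)^2$, part (iii) follows.

\subsection{Proof of Theorem~\ref{thm:mom}}\label{app:mom}

Rescale $A$ and $L$ so that $\sigma=1$.

\smallskip
\emph{The bound.} For a function $G$ of the signs, let $\partial_iG=\frac12(G|_{\bz_i=1}-G|_{\bz_i=-1})$. Put $a_i=L_i+(A\bz)_i$ and $b_i=L_i+\frac12(A\bz)_i$. Neither depends on $\bz_i$. We have $F=\sum_i\bz_ib_i$ and $\partial_iF=a_i$.

Fix $x$, and let $f$ be the bounded solution of Stein's equation
\[
f'(w)-wf(w)=\mathbf 1\{w\le x\}-\Phi(x).
\]
By \cite[Lemma 2.3]{CGS}, $|f'|\le1$, $|wf(w)|\le1$, and $wf(w)$ is increasing. Thus $\phi(w)=wf(w)+\mathbf 1\{w>x\}$ is increasing, $|\phi|\le2$, and $|f'(w)-f'(w')|\le|\phi(w)-\phi(w')|$. Integrating $f'$ between the two values of $F$ obtained by varying $\bz_i$ gives
\[
|\partial_if(F)-a_if'(F)|\le2a_i\,\partial_i\phi(F).
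\]
We have $\E[Ff(F)]=\sum_i\E[b_i\partial_if(F)]$. With $t_i=a_i|b_i|$, we also have $\E[t_i\partial_i\phi(F)]=\E[\bz_it_i\phi(F)]$. Hence
\begin{equation}\label{eq:stein}
|\P(F\le x)-\Phi(x)|\le\E\Big|1-\sum_ia_ib_i\Big|+4\Big\|\sum_i\bz_it_i\Big\|_{L^2}.
\end{equation}

The sum $\sum_ia_ib_i=\|L\|_2^2+\frac32L^\top A\bz+\frac12\bz^\top A^2\bz$ has mean $1$. Its variance is at most $\frac94\|AL\|_2^2+\frac12\|A^2\|_F^2\lesssim\|A\|_\op^2$.

For the second term, let $\iota_i=L_i^2+\sum_jA_{ij}^2$. Then $\max_i\iota_i\le\Delta^2$ and $\sum_i\iota_i\le2$. For $i\ne j$,
\[
\E[\bz_i\bz_jt_it_j]=\E[\partial_jt_i\,\partial_it_j],\qquad|\partial_jt_i|\le|A_{ij}|\,(|a_i|+|b_i|+|A_{ij}|).
\]
Together with \eqref{eq:bonami}, this gives
\[
\E\Big(\sum_i\bz_it_i\Big)^2\le\sum_i\E t_i^2+\sum_{i,j}\E(\partial_jt_i)^2\lesssim\sum_i\iota_i^2\lesssim\Delta^2 .
\]
Both terms of \eqref{eq:stein} are therefore $O(\Delta)$.

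\smallskip
\emph{The converse.} Suppose that $F\Rightarrow\cN(0,1)$ in the circular model. We use Cram\'er's theorem: if a sum of two independent variables is normal, then each is normal or constant.

The rows of the circulant $A$ have equal norms, so $\sum_jA_{ij}^2\le2/T$ for every $i$. Let $i$ maximize $|L_i|$. Then $F=L_i\bz_i+F'+o_P(1)$, where $F'$ is tight and independent of $\bz_i$. Pass to a subsequence along which $L_i$ and the law of $F'$ converge. Cram\'er's theorem forces the limit of $L_i$ to be zero. Hence $\|L\|_\infty\to0$, and so $\max_i\iota_i\to0$.

The $\iota_i$ are the influences of $F$. Consider a multilinear polynomial of bounded degree and unit variance whose largest influence tends to zero. By the invariance principle \cite[Theorem 2.1]{MOO}, replacing its signs by standard Gaussians changes its distribution function by $o(1)$, uniformly. We apply this to $F$, diagonalize $A$, and use $\tr A=0$. This gives
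\[
\sum_k\Big\{\frac{\lambda_k}2(G_k^2-1)+l_kG_k\Big\}\Rightarrow\cN(0,1).
\]
Here the $G_k$ are independent standard Gaussians, the $\lambda_k$ are the eigenvalues of $A$ with $|\lambda_1|=\|A\|_\op$, and $\sum_kl_k^2\le1$.

By Cram\'er's theorem, every subsequential limit $\frac\lambda2(G^2-1)+lG$ of the first summand is normal or constant. If $\lambda\ne0$, this variable is nonconstant and bounded on one side, which is impossible. Hence $\|A\|_\op\to0$, and so $\Delta\to0$.

\end{document}
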